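# A Growth Law for Hypersensitivity to Perturbations in the Quantum Baker's Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum baker's map is hypersensitive to perturbations and determine the information cost up to logarithmic factors. The perturbation is that of Schack and Caves: a momentum kick on the quantum scale with a random sign, one bit per step. In every large even dimension $D$, and for nearly all initial vectors of any orthonormal basis, the information needed to follow the state for $n\ge10\log D$ steps equals $\min(n,D)$ up to a power of $\log\min(n,D)$. The information therefore overtakes the largest possible entropy, $\log D$, almost immediately after the Ehrenfest time. It then grows nearly linearly, uniformly in $D$, until it approaches the capacity of Hilbert space. We also show that large amounts of information remove very little entropy.

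---

Unitary evolution keeps the angle between two state vectors fixed, so quantum chaos cannot be defined by the separation of nearby states. One can ask instead how hard it is to keep up with a system that its environment disturbs slightly. By Landauer's principle, stored information costs free energy at the same rate as entropy [2]. If following the state takes far more bits than the entropy gained by ignoring the disturbance, the system is called *hypersensitive to perturbations*. Can a fixed chaotic map, given one random bit per step, really force an observer to retain a sizable part of those bits for a very long time?

Schack and Caves [1] studied this question for the quantum baker's map [3]. In 16 dimensions they found numerically that the required information $\Delta I$ grows by one bit per step for 15 steps, while the entropy saturates at 4 bits. They noted that $\Delta I$ has room to grow in proportion to the dimension. They later recast the criterion as a trade-off between information and entropy [4]. Scott, Brun, Caves, and Schack [5] gave a short-time analysis and further numerical evidence for a family of quantizations. We know of no proof in this literature that $\Delta I$ ever exceeds a constant multiple of $\log D$.

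In the present paper we establish the growth of $\Delta I$, from the Ehrenfest time to saturation, for the one-bit perturbation of Ref. [1]. The bounds are optimal up to logarithmic factors, and the dimension need not be a power of two.

The closest rigorous work uses much stronger noise. Sepehri [6] applies $D$ independent uniform phases after each baker step, with $D$ a power of two. He proves that this walk is an approximate 2-design after $\Theta(\log D)$ steps and mixes in Wasserstein distance after $O(D)$ steps. For circuits of independent Haar-random gates, linear growth of complexity follows from spectral gaps [7]. We use neither designs nor spectral gaps. Our argument adapts two ideas from random walks on groups: small entropy increments imply approximate invariance, and the independent lamps of a lamplighter group carry large entropy [8]. Lemma 1 below is an Egorov estimate of the kind developed in Ref. [9]. Lemma 2 borrows the use of complementary random phases and of overlapping blocks from Ref. [10].

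The classical map sends $(q,p)$ to $(\{2q\},(p+\lfloor2q\rfloor)/2)$, where braces denote the fractional part. For even $D$, the operators $q$ and $p$ have eigenvalues $q_j=p_j=(j+\frac12)/D$, $0\le j<D$. The quantum map is [3]

$$B=G_D^{-1}\begin{pmatrix}G_{D/2}&0\\0&G_{D/2}\end{pmatrix},\qquad (G_D)_{jk}=\langle p_j|q_k\rangle=D^{-1/2}e^{-2\pi iDp_jq_k}.\tag{1}$$

With two perturbation cells, the perturbation of Ref. [1] is, up to a phase, $U_\pm=e^{\pm2\pi iaq}$. It shifts the momentum by $a$ lattice spacings. A history of independent fair signs $s_1,\dots,s_n$ produces the vector

$$\psi_n=U_{s_n}B\cdots U_{s_1}B\,\psi_0 .\tag{2}$$

We fix a rational $a>0$ with $4a\notin\mathbb Z$, and write $2a=u/r$ in lowest terms, so that $r\ge3$. The two-cell example of Ref. [1] has $a=2/5$. The symbols $\lesssim$, $\asymp$, and $O(\cdot)$ hide constants that depend only on $a$, and $\log$ is the binary logarithm.

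The observer knows $\psi_0$ and $n$ and holds a *record* $R$, which is any discrete random variable correlated with the history. Its information $I$ is its mutual information with the history, in bits. From $R$ the observer guesses a unit vector $\eta_R$. We write $\Delta H_R$ for the mean von Neumann entropy of the system given $R$.

**Theorem 1.** *Let $D$ be even and sufficiently large, and put $n_*=\min(n,D)$.*

*(i) In any orthonormal basis, all but a fraction $O(1/\log\log D)$ of the vectors $\psi_0$ have the following property. For every $n\ge10\log D$, every record, and every guess,*

$$I\le\frac{n_*}{(\log n_*)^{900}}\quad\Longrightarrow\quad \mathbb E|\langle\eta_R|\psi_n\rangle|^2\le\frac1{\log n_*}.\tag{3}$$

*(ii) For each $\epsilon>0$ there is $c>0$, depending only on $\epsilon$ and $a$, such that the following holds for large $D$ and each $n\ge10\log D$. With probability at least $1-\epsilon$ over a Haar-random $\psi_0$, every record with $I\le c\,n_*/(\log n_*)^4$ gives mean fidelity at most $\epsilon$.*

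We have not tried to optimize the exponent in (3). To recover the quantity of Ref. [1], fix any resolution angle below $90^\circ$. A shortest prefix-free program that outputs a vector within this angle of $\psi_n$ is a record, and its information is at most its mean length $\Delta I$. Conversely, one can always write down the history, or a point of a net on the unit sphere. Part (i) therefore gives

$$\frac{n_*}{(\log n_*)^{900}}\le\Delta I\le\text{const}\cdot n_*,\qquad\text{whereas}\qquad\Delta H\le\log D,\tag{4}$$

with a constant that depends on the angle. In particular $\Delta I\gg\Delta H$ once $n\ge\log D\,(\log\log D)^{901}$. This cannot be improved by much, since only $n$ bits have entered the system.

Refs. [4,5] stress the regime in which the remaining entropy is nearly maximal. Our second result covers that regime at short times.

**Theorem 2.** *There is an absolute constant $C$ such that, for large even $D$, the following holds whenever $1\le I\le n/(\log D)^C$. For each vector $\psi_0$ of an orthonormal basis, choose any record with information at most $I$. Then, averaged over the basis,*

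$$\Delta H_R\ge\log D-\log I-C\log\log D.\tag{5}$$

The idea of both proofs is as follows. A blurred version of the ensemble has bounded entropy, so at some time its entropy grows slowly. It is then nearly invariant under the kicks, and hence under short products of kicks. Kicks separated by an Ehrenfest time combine into operators that change the phase in one narrow momentum cell. These operators commute, and near invariance under each of them forces the entropy to be large.

We begin with the kicks as seen along a fixed history. Put

$$m=\lceil\log D\rceil,\quad\beta=2\pi u/r,\quad g=U_+B,\quad V=U_+U_-^{-1}=e^{i\beta q},\quad V_j=g^{-j}Vg^j\quad(j\in\mathbb Z).$$

The operator $M=e^{2\pi iq}$ shifts $p$ by $1/D$, and $V^r=M^u$. Likewise $e^{2\pi ip}$ shifts $q$ by $-1/D$. Let $x_\tau$ and $y_\sigma$ be the binary digits of $q$ and $p$, and let $h_\sigma(p)=\sum_{l=1}^\sigma2^{l-\sigma-1}y_l$. We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_2=\|\cdot\|_F/\sqrt D$, and $\omega(x)=[x\ln(e+1/x)]^{1/2}$.

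**Lemma 1.** *Let $\phi$ have period 1, modulus at most 1, and variation at most $v$ per period, with $v\ge1$. Then for $j\ge0$,*

$$\|g^{-j}\phi(q)g^j-\phi(2^jq)\|_2+\|g^j\phi(p)g^{-j}-\phi(2^jp)\|_2\lesssim\omega(2^jv/D).\tag{6}$$

*For $\tau\ge0$ and $\sigma\ge1$,*

$$\|V_\tau-e^{i\beta\{2^\tau q\}}\|_2\lesssim\omega(2^\tau/D),\tag{7}$$

$$\|V_{-\sigma}^2V_{1-\sigma}^{-1}-e^{i\beta y_\sigma}\|_2\lesssim\omega(2^\sigma/D),\qquad\|V_{-\sigma}-e^{i\beta h_\sigma}\|_2\lesssim\omega(2^\sigma/D)+2^{-\sigma}.\tag{8}$$

*Finally, if $s=u2^\tau<D$ and $\Pi^{(s)}$ projects onto $p<1-s/D$, then*

$$\|(V_\tau^r-M^s)\Pi^{(s)}\|_F\lesssim(sm)^{1/4}.\tag{9}$$

*Proof.* Summing a geometric series gives

$$|B_{jk}|=\frac1{D|\sin\pi(q_j-2q_k)|}\le\frac1{2|d|},$$

where $d$ is the half-integer $D(q_j-2q_k)$ reduced modulo $D$ to $|d|<D/2$. For fixed $d$ we have $\sum_k|\phi(2q_k+d/D)-\phi(2q_k)|^2\lesssim\min(D,v|d|)$. Hence

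$$\|\phi(q)B-B\phi(2q)\|_2^2\lesssim\frac1D\sum_d\frac{\min(D,v|d|)}{d^2}\lesssim\omega(v/D)^2.$$

The matrix of $B^{-1}$ in the momentum basis is the complex conjugate of (1), so the same bound holds for $B\phi(p)B^{-1}-\phi(2p)$. The kick $U_+$ commutes with $q$. Its momentum matrix elements at cyclic distance $d\ne0$ are $O(1/|d|)$, so the same sum bounds $\|[U_+,\phi(p)]\|_2^2$. Iterating and adding the geometrically growing errors proves (6), of which (7) is a special case.

Next, $Bx_1B^{-1}=y_1$ exactly. Thus $g^\sigma e^{i\theta x_1}g^{-\sigma}\approx e^{i\theta y_\sigma}$, with error $O(\omega(2^\sigma/D))$. Since $2q-\{2q\}=x_1$, we have $V^2V_1^{-1}\approx e^{i\beta x_1}$, which gives the first part of (8). The same identity gives, for $|\theta|\le\beta$,

$$g^\sigma e^{i\theta q}g^{-\sigma}\approx e^{i\theta y_\sigma/2}\,g^{\sigma-1}e^{i\theta q/2}g^{1-\sigma}.$$

Starting from $\theta=\beta$, $\sigma$ applications leave $e^{i\beta h_\sigma}e^{i\beta2^{-\sigma}q}$. This proves the second part.

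For (9), put $z_i=s2^{-i-1}$ and telescope:

$$V_\tau^r-M^s=\sum_{i=0}^{\tau-1}g^{-i}e_ig^i,\qquad e_i=B^{-1}M^{z_i}B-M^{2z_i}.$$

The vectors $B^{-1}|p_k\rangle$ are plane waves on one half of the position interval. Both terms of $e_i$ raise the index of such a wave by $z_i$, and they agree unless that index wraps around modulo $D/2$. Thus $\|e_iX\|_F\le2\|E_iBX\|_F$ for every $X$, where $E_i$ is the projector of rank $2z_i$ onto $\{2p\}>1-2z_i/D$.

On the range of $E_i$ we have $\{2^{i+1}p\}>1-s/D$. By (6), $Bg^i\Pi^{(s)}g^{-i}B^{-1}$ is within Frobenius distance $O(\sqrt{2^im})$ of the projector onto $\{2^{i+1}p\}<1-s/D$, which $E_i$ annihilates. Therefore

$$\|e_ig^i\Pi^{(s)}\|_F\lesssim\min\big(\sqrt{s2^{-i}},\sqrt{2^im}\big).$$

Summing over $i$ gives (9). ∎

Before counting information, we show that a short product of kicks spreads any vector over many momentum cells. For a large integer $L\le m$, set

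$$k=\lceil10\log L\rceil,\qquad\Lambda=2^k,\qquad\ell=20k,\qquad b=\lceil\log L\rceil.$$

Let $J$ be the largest integer with $J\le L-60k$ and $b\mid J-\ell$. An *$L$-word* is a product of operators $V_j^{\pm1}$ with $j\in[-L,0]\cup[m-L,m]$.

**Lemma 2.** *There is a random unitary $W$ with two properties. For every unit vector $\psi$, two independent momentum measurements on $W\psi$ agree to within $2^{-J}$ with mean probability $O(2^{\ell-J})$. Every value of $W$ is, up to a phase, within $\|\cdot\|_2$-distance $O(L^{-6})$ of an $L$-word $\tilde W$ of length $O(\Lambda^2)$.*

*Proof.* A *layer* in the variable $z$, which is $q$ or $p$, is a product of operators $e^{i\beta\varphi}$, one for each of several blocks of consecutive digits of $z$. The function $\varphi$ assigns independent uniform elements of $\mathbb Z_r$ to the possible values of its block, independently for different blocks.

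Apply a layer to a vector $\psi$, and let $A_s$ shift $z$ by $s/D$. Expand $|\langle A_s\rangle|^2$ as a sum over four points $z_1$, $z_2=z_1+s/D$, $z_3$, and $z_4=z_3+s/D$. Since $r\ge3$, a term survives the average only if, in every block, the unordered pair $z_1,z_4$ has the same digits as the pair $z_2,z_3$. The modulus of the term is at most

$$\tfrac12|\psi(z_1)\psi(z_4)|^2+\tfrac12|\psi(z_2)\psi(z_3)|^2 .$$

The two halves are exchanged by $s\to-s$. Hence, for a symmetric set $\mathcal S$ of shifts,

$$\sum_{s\in\mathcal S}\mathbb E|\langle A_s\rangle|^2\le\mathbb E\,\#\{s\in\mathcal S:\text{ in each block, }z+s/D\text{ has the digits of }z\text{ or of }z'\},\tag{10}$$

where $z,z'$ are independent measurement outcomes on $\psi$. We combine this with Fejér's kernel, which satisfies

$$\mathbf 1[\operatorname{dist}(\theta,\mathbb Z)\le2^{-i}]\lesssim2^{-i}\sum_{|j|<2^{i-2}}(1-|j|2^{2-i})e^{2\pi\mathrm ij\theta}.\tag{11}$$

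For $1\le\nu\le(J-\ell)/b$, let $P_\nu$ be the momentum digits with indices in $(\ell+(\nu-1)b,\ell+\nu b]$. Let $Q_\nu$ be the position digits with indices in $(\tau_\nu,\tau_\nu+b]$, where $\tau_\nu=m-\ell-\nu b$. Take $W=W_qW_p$, where $W_p$ is a layer with blocks $P_\nu$, and $W_q$ is an independent layer with the overlapping blocks $Q_\nu\cup Q_{\nu+1}$.

First consider $W_p\psi$ and a set $\mathcal W$ of indices $\nu$. We claim that two position measurements agree on all $Q_\nu$, $\nu\in\mathcal W$, with mean probability at most $(C_02^{-b})^{|\mathcal W|}$, for an absolute constant $C_0$. By (11), it suffices to bound $\sum_s\mathbb E|\langle M^s\rangle|^2$ by $O(1)^{|\mathcal W|}$, where

$$s=\sum_{\nu\in\mathcal W}j_\nu2^{\tau_\nu},\qquad|j_\nu|<2^{b-2}.$$

In (10) there are $2^{|\mathcal W|}$ ways to prescribe the digits of $p+s/D$ on these $P_\nu$. Go through $\mathcal W$ in increasing order. The values of $j_\nu2^{\tau_\nu}/D$ are spaced at least one resolution unit of $P_\nu$ apart and span at most one period of $P_\nu$. All later terms together amount to at most one resolution unit. Given the earlier coefficients, only $O(1)$ values of $j_\nu$ are therefore possible. This proves the claim.

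Now apply (11) to $\theta=2^\ell(p-p')$ in the state $W\psi$. The probability in the lemma is $\lesssim2^{\ell-J}\sum_s\mathbb E|\langle e^{2\pi isp}\rangle|^2$, where $s=j2^\ell$ and $|j|<2^{J-\ell-2}$. Apply (10) to $W_q$, and choose for each block whether it copies $z$ or $z'$. This choice fixes all digits of $q+s/D$ in $(m-J,m-\ell]$, leaving $O(1)$ values of $s$. Wherever two adjacent blocks make different choices, $z$ and $z'$ must agree on their common part $Q_\nu$. By the claim, the sum is

$$\lesssim\sum_{\mathcal W}(C_02^{-b})^{|\mathcal W|}\le(1+C_0/L)^L\lesssim1.$$

It remains to build $W$ from kicks. All approximations below are in $\|\cdot\|_2$ and up to a phase. We use (7) at $\tau=m-\sigma$ and the second part of (8) only for $10k\le\sigma\le J+10k$, where their errors are $O(\Lambda^{-4})$.

*(a) Momentum shifts.* Let $0\le z\le2^{-\sigma}$. By binary expansion, a product of $O(k)$ operators $M^{u2^{m-\sigma'}}\approx V_{m-\sigma'}^r$, with $\sigma\le\sigma'\le\sigma+9k$, shifts $p$ by $z+O(2^{-\sigma}\Lambda^{-9})$. The residual shift changes a bounded function of variation $O(2^\sigma\Lambda^2)$ by $O(\Lambda^{-3})$.

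*(b) Momentum sawtooth.* For $1\le i\le k$ and uniformly in $p$,

$$\sum_{j=0}^{2^{k-i+1}-1}(-1)^jh_{\sigma+k}(p+j2^{-\sigma})=2^{-i}y_\sigma+\text{const}+O(1/\Lambda).\tag{12}$$

Indeed, the digits after $y_\sigma$ cancel, and $y_\sigma$ itself contributes $2^{-i-1}(2y_\sigma-1)$. An earlier digit changes only at values of $j$ of one parity, alternately up and down. Its alternating sum is thus $0$ or $\pm1$, and the coefficients of all earlier digits add to less than $1/\Lambda$.

Add (12), with $\sigma+i$ in place of $\sigma$, over $i=1,\dots,k$. The result is $\{2^\sigma p\}+\text{const}+O(k/\Lambda)$, and it involves at most $2\Lambda$ shifted functions. By (8) and (a), for $\ell-9k\le\sigma\le J$ the operator $e^{i\beta\{2^\sigma p\}}$ is within $O(k/\Lambda)$ of an $L$-word of length $O(k\Lambda)$.

*(c) Position shifts.* The $r$th power of this operator is $e^{2\pi iu2^\sigma p}$. Repeating (a), for $m-J\le\tau\le m-\ell$ we can shift the position sawtooth (7) by any $z\le2^{-\tau}$, with error $O(k^2/\Lambda)$ and length $O(k^2\Lambda)$.

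*(d) Blocks.* We have $\{\theta+z\}-\{\theta\}=z-\mathbf 1[\{\theta\}\ge1-z]$. Two sawtooth operators thus give a step function, and each block phase is a product of $O(2^{2b})=O(L^2)$ such steps. There are $O(L)$ blocks. The total error is $O(L^3k^2/\Lambda)=O(L^{-6})$, and the total length is $O(\Lambda^2)$. ∎

The second construction produces the commuting operators, which we call lamps. Choose integers $\kappa\ge2$ and $\tau\ge0$, and put $w=u2^\tau$ and $K=\lfloor2^{-\kappa}D/w\rfloor\ge1$. Define

$$F=e^{i\beta(y_\kappa-y_1)},\qquad N_0=M^wFM^{-w}F^{-1},\qquad N_c=M^{cw}N_0M^{-cw}\quad(0\le c<K).$$

The function $y_\kappa-y_1$ vanishes within $2^{-\kappa}$ of $p=0$ and $p=1$. It jumps by $\pm1$ or $-2$ at every other multiple of $2^{-\kappa}$, that is, at each $i2^{-\kappa}$ with $1\le i<2^\kappa$. Hence $N_c$ is diagonal in momentum, $N_c^r=1$, and its eigenvalues differ from 1 exactly on the strips

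$$i2^{-\kappa}+cw/D\le p<i2^{-\kappa}+(c+1)w/D,\qquad1\le i<2^\kappa.\tag{13}$$

Let $\Pi_c$ project onto these strips. The $\Pi_c$ are mutually orthogonal and miss a fraction at most $2^{-\kappa}+1/K$ of the momentum basis.

**Lemma 3.** *There are products $\tilde N_c$ of $O(m-\tau)$ operators $V_j^{\pm1}$, with $j\in[-\kappa,0]\cup[\tau,m]$, such that*

$$\Big(\frac1K\sum_c\|\tilde N_c-N_c\|_F^2\Big)^{1/2}\lesssim(wm)^{1/4}+(2^\kappa m)^{1/2}.\tag{14}$$

*Proof.* If $A,A'$ are unitary, $\Pi$ is a projector, $X=\Pi X\Pi$, and $X$ has operator norm at most 2, then

$$\|AXA^{-1}-A'XA'^{-1}\|_F\le4\|(A-A')\Pi\|_F.\tag{15}$$

In $N_0$, replace $M^w$ by $V_\tau^r$, and replace $F$ by the product supplied by the first part of (8). The second replacement costs $O(\sqrt{2^\kappa m})$. By (9) and (15), with $X=F-1$, the first costs $O((wm)^{1/4})$.

To reach $N_c$, read the binary digits of $c$ from the least significant upward, and conjugate by $V_{\tau+i}^r$ whenever digit $i$ is 1. Put $c'=c\bmod2^i$ and $s=w2^i$. By (15), with $X=N_{c'}-1$, this step adds an error at most $4\|(V_{\tau+i}^r-M^s)\Pi_{c'}\|_F$. The projectors $\Pi_{c'}$ that occur are orthogonal and lie under $\Pi^{(s)}$. Each occurs for a fraction at most $2^{1-i}$ of the values of $c$. By (9), the mean square error of the step is $\lesssim2^{-i}(w2^im)^{1/2}$. The square roots of these quantities form a convergent geometric series. ∎

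We now turn to the information needed to follow the state. Let $\psi_0$ be drawn from the given basis, or from Haar measure. In both cases its mean projector is $1/D$. Let $\chi_j$ be $g^{-j}\psi_j$ times a common, uniformly random global phase. Then $\chi_j$ equals $\chi_{j-1}$ or $V_j^{-1}\chi_{j-1}$, with equal probability.

Blur the ensemble by setting $Y_j=\sqrt t\,\chi_j+\xi$. Here $t\ge1$, and $\xi$ is independent noise with density $\gamma(z)=\pi^{-D}e^{-|z|^2}$ on $\mathbb C^D$. Let $f_j$ be the density of $Y_j$ given $\psi_0$, and let $Af$ denote the image of a density under a unitary $A$. For any density $f$, put $\Delta(f)=\mathrm{KL}(f\|\gamma)$, the relative entropy in nats. Since $\gamma$ is unitarily invariant, $f_j=\frac12(f_{j-1}+V_j^{-1}f_{j-1})$, and convexity gives

$$t\ge\Delta(f_0)\ge\Delta(f_1)\ge\cdots\ge0.$$

A small $\Delta(f_n)$ defeats every observer. Enlarge $R$ to $R'$ by two bits giving the quadrant of the phase of $\langle\eta_R|g^n\chi_n\rangle$. A density with mean $\mu$ has $\Delta\ge|\mu|^2$. Also, the mean of $\Delta$ over the densities conditioned on $R'$ is $I(R';Y_n)+\Delta(f_n)$. Therefore

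$$\tfrac12\big(\mathbb E|\langle\eta_R|\psi_n\rangle|^2\big)^2\le\mathbb E\big\|\mathbb E[\chi_n|R']\big\|^2\le\frac{I+2+\Delta(f_n)}t.\tag{16}$$

We measure invariance by the Hellinger distance, averaged over $\psi_0$:

$$\delta_j(A)^2=\mathbb E\int\big(\sqrt{f_j}-\sqrt{Af_j}\big)^2.$$

This quantity ignores global phases and satisfies $\delta_j(A^{-1})=\delta_j(A)$. It also satisfies

$$\delta_j(AA')\le\delta_j(A)+\delta_j(A'),\qquad|\delta_j(A)-\delta_j(A')|\le\sqrt t\,\|A-A'\|_2.\tag{17}$$

The last inequality follows from joint convexity, because unit Gaussians centered at $z,z'$ have squared Hellinger distance at most $|z-z'|^2$, and the mean projector of $\chi_j$ is $1/D$.

**Lemma 4.** *Suppose that $4m\le2^L\le D$ and $1\le t\le2^L$. There is a time $n_1\le2^L$ such that*

$$\delta_{n_1}(V_{n_1-m+j})\lesssim L\sqrt{t2^{-L}}\qquad\text{for all }j\in[-L,0]\cup[m-L,m].\tag{18}$$

*Proof.* Put $d_j^2=\mathbb E[\Delta(f_{j-1})-\Delta(f_j)]$, so that $\sum_jd_j^2\le t$. The decrement is the mean relative entropy of $f_{j-1}$ and $V_j^{-1}f_{j-1}$ with respect to their average. Relative entropy dominates squared Hellinger distance, so $\delta_{j-1}(V_j)\le2d_j$. For every $A$ we then have two bounds:

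$$\delta_j(A)\le\delta_{j-1}(A)+4d_j,\qquad\delta_j(A)\le\delta_{j-1}(A)+\sqrt t\,\|[A,V_j]\|_2.\tag{19}$$

The first is the triangle inequality, and it gives $\delta_j(V_j)\le6d_j$. For the second, joint convexity bounds $\delta_j(A)$ by the larger of $\delta_{j-1}(A)$ and $\delta_{j-1}(V_jAV_j^{-1})$, and we apply (17).

By averaging, there is $n_1\in(2^{L-1},2^L]$ for which the sum of $d_i^2$ over

$$[n_1-m-L,\,n_1-m]\cup[n_1-4L,\,n_1]$$

is $O(Lt2^{-L})$. The sum of $d_i$ over this set is then $O(L\sqrt{t2^{-L}})$.

Let $V_i$ be one of the operators in (18). Start from $\delta_i(V_i)\le6d_i$ and advance to time $n_1$. For steps $j\ge n_1-4L$, use the first bound in (19). Every earlier step has $j-i\le m-3L$. By (7), $\|[V_i,V_j]\|_2\lesssim\omega(2^{j-i}/D)$, since functions of $q$ commute. The second bound in (19) thus charges all these steps a total of $O(\sqrt t\,\omega(2^{-3L}))$, which is smaller than the right side of (18). ∎

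It is this use of commutation that removes the Ehrenfest time $m$ from the growth rate.

*Proof of Theorem 1.* Let $2^L$ be the largest power of two not exceeding $n_*$, so that Lemma 4 applies. Put $\chi=g^{n_1-m}\chi_{n_1}$, and let $f$ and $\delta$ refer to this vector. Then $\Delta(f_n)\le\Delta(f)$, and every letter of an $L$-word has $\delta\lesssim L\sqrt{t2^{-L}}$.

The operators $A_c=\tilde W^{-1}N_c\tilde W$ commute. Let $\mathcal T_c$ average a density over the $r$ powers of $A_c$, and let $\mathcal T=\prod_c\mathcal T_c$. For any density $f'$ we have $\Delta(f')-\Delta(\mathcal T_cf')=\mathrm{KL}(f'\|\mathcal T_cf')$. The averages commute, so data processing gives

$$\Delta(f)-\Delta(\mathcal Tf)\le\sum_c\mathrm{KL}(f\|\mathcal T_cf).\tag{20}$$

Since $f\le r\mathcal T_cf$, each term is at most

$$\int\frac{(f-\mathcal T_cf)^2}{\mathcal T_cf}\le4r\int\big(\sqrt f-\sqrt{\mathcal T_cf}\big)^2.$$

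Its mean is therefore $O(\delta(A_c)^2)$.

By convexity, we may bound $\Delta(\mathcal Tf)$ with $\chi$ held fixed. After rotation by $\tilde W$, the density is then a product over the ranges of the $\Pi_c$ and their common complement. On the range of $\Pi_c$ it is a mixture of Gaussians whose centers have mean zero and squared length $E_c=t\|\Pi_c\tilde W\chi\|^2$. This factor contributes at most $E_c$. It also contributes at most

$$\ln\mathbb E\,e^{2\operatorname{Re}\langle z|z'\rangle}\le2E_c^2,$$

where $z,z'$ are independent centers. Here we used $\mathrm{KL}(f'\|\gamma)\le\ln\int f'^2/\gamma$ and Hoeffding's lemma. Comparing the sizes of $\Pi_cW\chi$ and $\Pi_c(\tilde W-W)\chi$ shows that

$$\min(E_c,2E_c^2)\lesssim t^2\|\Pi_cW\chi\|^4+t\|\Pi_c(\tilde W-W)\chi\|^2.\tag{21}$$

The complement contributes $t$ times its weight. Altogether,

$$\mathbb E\Delta(f)\lesssim t\Big(2^{-\kappa}+\frac1K+\|\tilde W-W\|_2^2\Big)+t^2\,\mathbb E\sum_c\|\Pi_cW\chi\|^4+\sum_c\big[\delta(\tilde W)+\delta(N_c)\big]^2.\tag{22}$$

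For part (i), take $\kappa=k$, $\tau=m-J-1-\lceil\log u\rceil$, and $t=2^J\Lambda^{-22}$. Then $w/D\le2^{-J}$, $w\asymp D2^{-J}$, and $K\asymp t\Lambda^{21}$. By Lemma 2 and the Cauchy–Schwarz inequality over the strips (13), some fixed value of $W$ satisfies

$$\mathbb E\sum_c\|\Pi_cW\chi\|^4\lesssim2^{\kappa+\ell-J}=\frac1{t\Lambda}.$$

Every letter has $\delta\lesssim L\Lambda^{-41}$, so $\delta(\tilde W)$ and $\delta(\tilde N_c)$ are $O(\Lambda^{-38})$. Since $2^L\le D$ implies $m2^L/D\lesssim L$, we have $m/w\lesssim L\Lambda^{-60}$. Equations (14) and (17) now bound the root mean square of $\delta(N_c)$ by

$$O(\Lambda^{-38})+O\Big(\sqrt{t/D}\,\big[(wm)^{1/4}+(\Lambda m)^{1/2}\big]\Big)=O(\Lambda^{-25}).$$

Thus (22) gives $\mathbb E\Delta(f)\lesssim tL^{-10}$.

By Markov's inequality, $\Delta(f)\le tL^{-4}$ for all but a fraction $O(L^{-6})$ of the basis. This exceptional set depends on $n$ only through $L$. Summing over $L\ge\log(4m)$ gives a total fraction $O(1/\log\log D)$. Finally, $t\ge2^L\Lambda^{-83}\gtrsim n_*L^{-830}$. Under the hypothesis of (3), Eq. (16) therefore bounds the mean fidelity by $O(L^{-2})$.

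For part (ii), $\chi$ is itself Haar distributed, so $\mathbb E\sum_c\|\Pi_c\chi\|^4\le2/K$ and we may take $W=\tilde W=1$. Fix a large $\kappa$, put $t=c_12^L/L^4$, and choose $\tau$ so that $K\asymp2^\kappa t$. Then $m/w\to0$ as $D\to\infty$, and each $\tilde N_c$ is an $L$-word of length $O(L)$. Equation (22) gives

$$\mathbb E\Delta(f)/t\lesssim2^{-\kappa}+2^\kappa c_1+o(1).$$

This is as small as we please if $\kappa$ is large and $c_1$ is then taken small. Markov's inequality and (16) finish the proof. ∎

Theorem 1 already restricts the entropy. Suppose a record has at most half the information allowed in (3), and let $d=\lfloor n_*/(10(\log n_*)^{900})\rfloor$. Consider the span of the $d$ leading eigenvectors of the conditional state. With fewer than $5d$ further bits we can name a point of a $\frac12$-net on its unit sphere, and this guess captures at least half the weight of $\psi_n$ in the span. By (3), the span has mean weight at most $2/\log n_*$. All other eigenvalues are at most $1/d$, so

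$$\Delta H_R\ge\log n_*-O(\log\log n_*).\tag{23}$$

For $n\ge D$, then, even $D/\mathrm{polylog}\,D$ bits lower the entropy by only $O(\log\log D)$. To obtain a comparable statement at short times, we replace the Gaussian blur by many copies of the state and use lamps on all scales.

*Proof of Theorem 2.* Put $t=\lceil I\rceil$ and use Lemma 2 with $L=m$. We may assume $t\le D\Lambda^{-160}$, since otherwise (5) is trivial for large $C$. Let $\rho_j$ be the average of $(|\chi_j\rangle\langle\chi_j|)^{\otimes t}$ given $\psi_0$. Its entropy $S(\rho_j)$ is nondecreasing in $j$ and at most $tm$. The information that $R$ holds about the copies is at most $I$, so subadditivity gives

$$S(\rho_n)\le I+t\,\Delta H_R.\tag{24}$$

Redefine $\delta(A)$ as the mean trace-norm distance between $\rho$ and its conjugate by $A^{\otimes t}$. Equation (17) still holds, with $2\sqrt t$ in place of $\sqrt t$. Some run of $2m+1$ consecutive steps has mean entropy increase $O(tm^2/n)$. At the end of this run, rotate the state as before and call it $\chi$, with $t$-copy average $\rho$. Pinsker's inequality and the triangle inequality give

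$$\delta(V_j)\lesssim(tm^3/n)^{1/2}\le\Lambda^{-46}\qquad(|j|\le m),$$

provided $C$ is large enough.

Take $\kappa=k$ and choose $\tau$ so that $K\asymp t\Lambda^{21}$. Regard $N_c$ as a periodic function of $p$, of variation $O(\Lambda)$, and set

$$N_{c,\sigma}=N_c(2^\sigma p),\qquad0\le\sigma\le\sigma_*=m-\lceil\log t\rceil-110k.$$

These lamps commute. Approximate $N_{c,\sigma}$ by $g^\sigma\tilde N_cg^{-\sigma}$, a product of $O(m)$ operators $V_j^{\pm1}$ with $|j|\le m$. Equations (6), (14), and (17) show that $\delta(\tilde W^{-1}N_{c,\sigma}\tilde W)$ has average $O(\Lambda^{-44})$ over $c$ and $\sigma$.

The entropy gained by averaging $\rho$ over the powers of one such operator is its mutual information with an $r$-valued classical register. The Alicki–Fannes inequality [11] says that a change $\epsilon\le1$ in trace norm alters the conditional entropy of this register by at most $4\epsilon\log r+2H_2(\epsilon)$, where $H_2$ is the binary entropy. The mean gain is therefore $O(\sqrt\delta)$. As in (20), the gain from all the lamps together is at most the sum of the separate gains, which is $O(mK\Lambda^{-22})=O(t)$.

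Now average the pure state $(\tilde W\chi)^{\otimes t}$ over all the lamps. The resulting entropy is the Shannon entropy $H(\Sigma)$ of the following list $\Sigma$. Draw $t$ independent momenta from $\tilde W\chi$, and note for each lamp the product of its $t$ eigenvalues. By concavity, and by independence of the momenta,

$$\mathbb ES(\rho)\ge\mathbb EH(\Sigma)-O(t)\ge t\,\mathbb EI(p;\Sigma)-O(t),\tag{25}$$

where $p$ is one of the momenta and the Shannon quantities are computed at fixed $\chi$.

We show that $\Sigma$ reveals almost all of $p$. Put $\lambda=2^\kappa w/D\asymp1/K$, $\theta_\sigma=\{2^{\sigma+\kappa}p\}$, and $c_\sigma=\lfloor\theta_\sigma/\lambda\rfloor$. Given $c_{\sigma-1}$, there are $O(1)$ candidates for $c_\sigma$. Guess the candidate whose lamp at level $\sigma$ shows a phase different from 1. By (13), this can fail in only two ways.

First, $p$ may lie outside all lamps of level $\sigma$. Since the mean projector of $\tilde W\chi$ is $1/D$, this has mean probability $O(1/\Lambda)$.

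Second, another momentum may have its $\theta_\sigma$ within $O(\lambda)$ of ours. The arcs of $p$ involved have length $\gtrsim2^{-\sigma_*}w/D\asymp\Lambda^{88}/D\gg2^{-J}$. Fix a value of $W$ for which the bound of Lemma 2 holds on average over $\chi$. For $W\chi$, the Cauchy–Schwarz inequality bounds the mean probability of this event by $O(t\lambda2^\ell)=O(1/\Lambda)$. The splitting (21), applied to these neighborhoods, adds $O(m^{-12})$ when $W$ is replaced by $\tilde W$.

Each of the at most $m$ guesses thus fails with mean probability $O(m^{-10})$. Fano's inequality gives

$$\mathbb EH(c_0,\dots,c_{\sigma_*}|\Sigma)\le\log(K+1)+O(1).$$

These indices determine $p$ up to $O(\Lambda^{89})$ lattice points. Moreover $\mathbb EH(p)\ge J-\ell-O(1)$. For $W\chi$ this follows from Lemma 2, because Shannon entropy exceeds collision entropy. For $\tilde W\chi$ it follows by continuity of entropy, as the two distributions differ by $O(m^{-6})$ on average. Hence $\mathbb EI(p;\Sigma)\ge m-\log t-O(\log m)$, with an absolute constant in the last term for large $D$. Together with (24) and (25), this proves (5). ∎

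These results are asymptotic, and they leave several points open. They do not give the exact slope of one bit per step seen in Ref. [1]. They apply to most vectors of a basis, for instance to most momentum eigenstates, but they do not single out a given one. They also assume a rational kick strength.

Within these limits, the comparison between the two ways of preserving available work is settled. An observer who averages over the perturbation gives up at most $k_BT\ln D$. An observer who follows the state, even to within an angle close to $90^\circ$, must eventually erase a record that grows almost linearly in time until it reaches nearly $D$ bits. For the quantum baker's map, one random bit per step makes coarse graining by far the cheaper choice.

---

[1] R. Schack and C. M. Caves, Phys. Rev. Lett. **71**, 525 (1993); arXiv:chao-dyn/9303002.

[2] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961); W. H. Zurek, Nature **341**, 119 (1989).

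[3] N. L. Balazs and A. Voros, Ann. Phys. **190**, 1 (1989); M. Saraceno, Ann. Phys. **199**, 37 (1990).

[4] R. Schack and C. M. Caves, Phys. Rev. E **53**, 3257 (1996); arXiv:chao-dyn/9506008.

[5] A. J. Scott, T. A. Brun, C. M. Caves, and R. Schack, J. Phys. A **39**, 13405 (2006); arXiv:quant-ph/0606102.

[6] A. Sepehri, arXiv:2609.32067.

[7] C.-F. Chen, J. Haah, J. Haferkamp, Y. Liu, T. Metger, and X. Tan, arXiv:2406.07478; T. Baer and J. Haah, arXiv:2607.20919.

[8] V. A. Kaimanovich and A. M. Vershik, Ann. Probab. **11**, 457 (1983); A. Erschler and A. Karlsson, Ann. Inst. Fourier **60**, 2095 (2010); see also A. Gournay, arXiv:2610.16834.

[9] M. Degli Esposti, S. Nonnenmacher, and B. Winn, Commun. Math. Phys. **263**, 325 (2006); arXiv:math-ph/0412058.

[10] Y. Nakata, C. Hirche, M. Koashi, and A. Winter, Phys. Rev. X **7**, 021006 (2017); A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brandão, PRX Quantum **3**, 010333 (2022); T. Schuster, J. Haferkamp, and H.-Y. Huang, arXiv:2407.07754.

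[11] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).
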